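\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ONE}{\mathbb{I}}
\newcommand{\PN}{\mathsf{P}_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{A short proof of polynomial mixing for stochastic viscous conservation laws on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gao and Li on polynomial mixing for the damped, white-forced viscous conservation law on the real line. One argument covers both ordinary viscosity and hyperviscosity. It rests on a Foia\c{s}--Prodi estimate whose growth rate involves only one of the two solutions, an energy estimate with a fixed spatial cutoff, and Harris' argument with an additive error. It needs no weighted norms, maximal couplings or irreducibility. It gives every polynomial rate, for any orthonormal basis, any square-integrable force, and a larger class of fluxes.
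\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Randomly forced viscous conservation laws are among the simplest models in which nonlinear transport, dissipation and a supply of energy come to a statistical balance. We consider the damped equation on the line
\begin{equation}\label{eq:main}
u_t+au+\nu(-\partial_{xx})^{1+\kappa}u+\bigl(F(u)\bigr)_x=h+\partial_tW,
\qquad W(t)=\sum_{j\ge1}b_j\beta_j(t)e_j .
\end{equation}
Here $a,\nu>0$, $\kappa\ge0$, $\{e_j\}$ is an orthonormal basis of $L^2(\R)$, and the $\beta_j$ are independent Brownian motions. The damped Burgers equation is the case $\kappa=0$, $F(u)=u^2/2$. Gao and Li~\cite{GL26} proved that the law of the solution converges to equilibrium at a polynomial rate once sufficiently many modes are forced. Our aim is to give a simpler proof of their theorem.

The ergodic theory of undamped scalar conservation laws is well developed on the torus~\cite{EKMS00,DV15}, and for the Burgers equation on the line with spatially homogeneous forcing~\cite{BCK14,BL19,DGR21}. It relies on variational formulas or on the comparison principle, and these are lost when $\kappa>0$. Coupling methods~\cite{KS12} do not need such structure, but on an unbounded domain they must make up for the lack of compactness. Nersesyan and Zhao~\cite{NZ24a} did this for the Ginzburg--Landau equation by means of a space-time weight. Their method has since been carried over to the hyperviscous Burgers, Navier--Stokes, wave and Schr\"odinger equations~\cite{Gao26,NZ24b,Gao24,NP26}.

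The proof in~\cite{GL26} belongs to this line of work. Its Foia\c{s}--Prodi estimate uses fractional product and composition rules when $\kappa>0$, and an unconditional basis when $\kappa=0$. The growth rate in that estimate contains weighted norms of both the solution and an auxiliary process, which leads to a hierarchy of weighted moment bounds and to truncated processes. The conclusion is then drawn from iterated maximal couplings, a recurrence argument, and the criterion of~\cite{Gao26}. Three observations allow us to omit all of these steps.
\begin{enumerate}
\item We steer a second solution $v$ towards $u$ by a linear feedback on $N$ modes. Since $\int F(w)w_x\,dx=0$, the growth rate of $w=v-u$ can be bounded in terms of $u$ alone, as long as $w$ stays in a prescribed ball. No energy estimate for $v$ is needed.
\item Spatial infinity enters this growth rate only through the $L^2$-mass of $u$ outside an interval. It\^o's formula with a time-independent cutoff controls that mass.
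\item Every solution starting in a large ball can be steered towards the solution starting at $0$, on one common event. This replaces irreducibility. A failed coupling is never restarted. Instead we accept an error $O(T^{-q})$ in a Harris step of length $T$, and we cover $[0,t]$ by about $\sqrt t$ steps of length about $\sqrt t$.
\end{enumerate}

The individual tools are known. The combination of a Foia\c{s}--Prodi estimate~\cite{FP67}, a feedback and Girsanov's theorem is the asymptotic, or generalized, coupling method; see~\cite{Hai02,GMR17,BKS20}. In particular, \cite{BKS20} already uses generalized couplings in place of a support condition. Cutoff estimates for tails go back to Wang~\cite{Wan99}, and were applied to the damped stochastic Burgers equation in~\cite{LS25}. Our last step adapts the proof of Harris' theorem by Hairer and Mattingly~\cite{HM11}, in the spirit of~\cite{HMS11}. Polynomial mixing was derived from polynomial moment bounds in~\cite{DO05}. The recent criterion of Liu, Lu and Shi~\cite{LLS26} does this with a logarithmic distance, together with irreducibility and a renewal scheme.

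The work closest to ours in its analytic part is that of Zhao~\cite{Zha26} on the Navier--Stokes system in a pipe. That paper also avoids the space-time weight, and it uses a linear feedback and a localized bound on high modes. It controls the growth rate through asymptotic compactness and concludes with the classical coupling scheme. What we add is the one-sided estimate for a general flux (Proposition~\ref{prop:FP}), a direct bound on its growth rate (Lemma~\ref{lem:stop}), and a criterion with a short proof (Theorem~\ref{thm:criterion}). Apart from textbook material, the only result we quote is a well-posedness theorem.

Section~\ref{sec:result} states the result. Section~\ref{sec:coupling} contains well-posedness, the criterion and the definition of the coupling. The hypotheses of the criterion are checked in Sections~\ref{sec:FP} and~\ref{sec:energy}, and the criterion is proved in Section~\ref{sec:proof}. Two elementary inequalities are left to the appendix.

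\subsection*{Notation}
Let $H=L^2(\R)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and let $\PN$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. The letters $y,z$ denote points of $H$. We write $D^s$ for the Fourier multiplier $|\xi|^s$, and we set
\[
\gamma=1+\kappa,\qquad A=a+\nu D^{2\gamma},\qquad V=H^\gamma(\R),\qquad \|u\|_V^2=a\|u\|^2+\nu\|D^\gamma u\|^2 .
\]
The energy and its dissipation are measured by
\[
U(u)=1+\|u\|^2,\qquad G(u)=U(u)^{2\gamma-1}\bigl(a+\|u\|_V^2\bigr).
\]
We fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put $\chi_R(x)=1-\zeta(x/R)$ for $R\ge1$. The least Lipschitz constant of $f$ is $\Lip(f)$. Constants $C,C_q,\dots$ may change from line to line. In Sections~\ref{sec:FP} and~\ref{sec:energy} and in the appendix they depend only on their subscripts, on $a,\nu,\kappa,F$, and on the function $\Theta$ introduced below, unless we say otherwise.

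\section{Main result}\label{sec:result}

The $\beta_j$ are defined on a filtered probability space satisfying the usual conditions. We make two assumptions. The first concerns the flux:
\begin{equation}\label{A1}\tag{A1}
F\in C^1(\R),\qquad F'(r)=o\bigl(|r|^{2+2\kappa}\bigr)\quad\text{as }|r|\to\infty .
\end{equation}
Subtracting a constant, we may take $F(0)=0$. The second is that, for some non-increasing function $\Theta:[0,\infty)\to[0,\infty)$ tending to $0$ at infinity,
\begin{equation}\label{A2}\tag{A2}
\int_{|x|\ge R}\Bigl(h^2+\sum_{j\ge1}b_j^2e_j^2\Bigr)dx\le\Theta(R),\qquad R\ge0 .
\end{equation}
Such a function exists exactly when $h\in H$ and $\mathcal B_0:=\sum_jb_j^2<\infty$. Its only role is to record how $N$ depends on the force.

\begin{theorem}\label{thm:main}
Let $a,\nu>0$ and $\kappa\ge0$, and assume \eqref{A1} and \eqref{A2}. There is an integer $N\ge1$, depending only on $a,\nu,\kappa,F,\Theta$ and the basis, with the following property. If $b_j\ne0$ for $1\le j\le N$, then \eqref{eq:main} has a unique invariant probability measure $\mu$ on $H$. Moreover, for every $p\ge1$ there is $C_p>0$ such that
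\begin{equation}\label{eq:mixing}
\Bigl|\EE f(u(t))-\int_Hf\,d\mu\Bigr|\le C_p\Lip(f)\,(1+t)^{-p}\bigl(1+\|u_0\|^2\bigr),\qquad t\ge0,
\end{equation}
for every initial datum $u_0\in H$ and every Lipschitz function $f:H\to\R$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.1]{GL26}. Hypothesis (H1) of that paper gives $F\in C^1$ and $|F'(r)|\le C|r|^{1+\kappa_1}$ with $\kappa_1\le\kappa$, so \eqref{A1} holds. Hypothesis (H2) implies that $\|\varphi h\|^2+\sum_jb_j^2\|\varphi e_j\|^2\le\mathcal B$ for some finite $\mathcal B$, where $\varphi(x)=\ln(2+x^2)$. So \eqref{A2} holds with $\Theta(R)=\mathcal B\varphi(R)^{-2}$, and $N$ depends on $h$ and $\{b_j\}$ only through $\mathcal B$. We do not need the other hypotheses of~\cite{GL26}, namely the Sobolev regularity of the noise, the unconditional basis, and $h\in\operatorname{span}\{e_1,\dots,e_N\}$. The upper bound on $p$ imposed there for $\kappa_1>0$ also disappears.
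\end{remark}

\begin{corollary}
Theorem~\ref{thm:main} applies to the damped Burgers equation $u_t+au-\nu u_{xx}+uu_x=h+\partial_tW$ for every orthonormal basis, every $h\in H$ and every square-summable sequence $\{b_j\}$.
\end{corollary}

\section{Coupling method}\label{sec:coupling}

\subsection{Well-posedness}

We use the following special case of \cite[Theorem~3.4]{AV24}. Here $V_\sigma=[V^*,V]_\sigma=H^{(2\sigma-1)\gamma}(\R)$.

\begin{theorem}[Agresti--Veraar]\label{thm:AV}
Let $A_0(t):V\to V^*$ be progressively measurable, uniformly bounded linear operators with $\langle A_0(t)v,v\rangle\ge\|v\|_V^2$. Let $\tilde h$ be progressively measurable, with $\EE\int_0^T\|\tilde h\|^2dt<\infty$ for all $T$. Let $\mathcal N:V\to V^*$ satisfy $\mathcal N(0)=0$, $\langle\mathcal N(v),v\rangle=0$ and
\[
\|\mathcal N(u)-\mathcal N(v)\|_{V^*}\le C\bigl(1+\|u\|_{V_\sigma}^k+\|v\|_{V_\sigma}^k\bigr)\|u-v\|_{V_\sigma}
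\]
for some $k\ge0$ and $\sigma\in(1/2,1)$ with $(2\sigma-1)(k+1)\le1$. Then, for every initial datum in $H$, the equation $dv+(A_0v+\mathcal N(v))\,dt=\tilde h\,dt+dW$ has a unique strong solution with paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$.
\end{theorem}

We take $\mathcal N(v)=(F(v))_x$. Clearly $\langle\mathcal N(v),v\rangle=0$. By \eqref{A1} and H\"older's inequality, with $r=4\gamma+2$,
\[
\|\mathcal N(u)-\mathcal N(v)\|_{V^*}\le C\|F(u)-F(v)\|\le C\|u-v\|+C\bigl(\|u\|_{L^r}^{2\gamma}+\|v\|_{L^r}^{2\gamma}\bigr)\|u-v\|_{L^r}.
\]
Since $H^{\gamma/(2\gamma+1)}(\R)\subset L^r(\R)$, the theorem applies with $k=2\gamma$ and $2\sigma-1=1/(2\gamma+1)$. Thus \eqref{eq:main} has a unique solution $u^y$ with $u^y(0)=y$. In the usual way, pathwise uniqueness yields uniqueness in law and the Markov property; see~\cite{LR15}. We write $P_t(y,\cdot)$ for the law of $u^y(t)$ and $P_tf(y)=\EE f(u^y(t))$.

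\subsection{An abstract coupling criterion}

The equation plays no role in the next statement, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:criterion}
Let $(P_t)$ be a Markov semigroup on $H$ and let $a>0$. Suppose that one probability space carries processes $u^y$, with $u^y(t)$ of law $P_t(y,\cdot)$, and events $\Omega^y_K$, for $y\in H$ and $K\ge2$, such that the following hold.
\begin{enumerate}
\item[\rm(C1)] \textbf{Moments.} For every $q\ge1$ there is $B_q>0$ such that $P_tU^q\le e^{-at}U^q+B_q$ for all $t\ge0$.
\item[\rm(C2)] \textbf{Likely events.} We have $\PP(\Omega^0_2)\ge3/4$, and for every $q\ge1$ there are $C_q,m_q\ge1$ such that
\[
1-\PP(\Omega^y_K)\le C_q\,U(y)^{m_q}K^{-q},\qquad y\in H,\ K\ge2 .
\]
\item[\rm(C3)] \textbf{Squeezing.} Put $M=8\sqrt{B_1}$. There is $C_*>0$ with the following property. Whenever $K\ge2$ and $\rho:=e^{K/2}\|y-z\|<M$, the same space carries a process $v$ and a probability density $Z>0$ such that, for all $t\ge0$, the law of $v(t)$ under $Z\,d\PP$ is $P_t(z,\cdot)$, and
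\[
\max\bigl(\EE Z^2,\EE Z^{-1}\bigr)\le e^{C_*\rho^2},\qquad \|v(t)-u^y(t)\|\le\rho\, e^{-at/4}\quad\text{on }\Omega^y_K .
\]
\end{enumerate}
Then $(P_t)$ has a unique invariant probability measure $\mu$, and \eqref{eq:mixing} holds for every $p\ge1$.
\end{theorem}

\subsection{Construction of the coupling}

Let $u=u^y$, let $z\in H$, and let $\tau$ be a stopping time. The auxiliary process is the solution of
\begin{equation}\label{eq:aux}
dv+\bigl(Av+(F(v))_x\bigr)dt=\bigl(h+N\ONE_{\{t<\tau\}}\PN(u-v)\bigr)dt+dW,\qquad v(0)=z .
\end{equation}
It exists by Theorem~\ref{thm:AV} with $A_0=A+N\ONE_{\{t<\tau\}}\PN$ and $\tilde h=h+N\ONE_{\{t<\tau\}}\PN u$; the integrability of $\tilde h$ follows from Lemma~\ref{lem:energy}. The noise cancels in $w=v-u$, so for almost every $t<\tau$,
\begin{equation}\label{eq:w}
\frac{d}{dt}\|w\|^2=2\langle F(u+w)-F(u),w_x\rangle-2\|w\|_N^2,
\qquad\text{where }\ \|w\|_N^2:=\|w\|_V^2+N\|\PN w\|^2 .
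\end{equation}
We shall bound the right-hand side by $(\Lambda(u)-a)\|w\|^2$ for an explicit functional $\Lambda$. The time $\tau$ will be the first time at which $\int_0^t\Lambda(u)\,ds$ reaches $K+at/2$, the event $\Omega^y_K$ will be $\{\tau=\infty\}$, and $Z$ will be the Girsanov density that removes the feedback.

\section{Foia\c{s}--Prodi estimate}\label{sec:FP}

\subsection{A Poincar\'e-type inequality}

The following form of Ehrling's lemma takes the place of the truncated Poincar\'e inequalities of~\cite{NZ24a,GL26}. It holds for every orthonormal basis.

\begin{lemma}\label{lem:poincare}
For all $R,\delta>0$ there is $N\ge1$ such that $\sup_{|x|\le2R}w(x)^2\le\delta\|w\|_N^2$ for all $w\in V$.
\end{lemma}

\begin{proof}
Otherwise there are $w_N\in V$ with $\sup_{|x|\le2R}|w_N|=1$ and $\|w_N\|_N^2\le1/\delta$. This sequence is bounded in $H^1(\R)$, and $\langle w_N,e_j\rangle\to0$ for each $j$. Hence $w_N\to0$ weakly in $H$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly on $[-2R,2R]$. Its limit must be $0$, a contradiction.
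\end{proof}

\subsection{The one-sided estimate}

\begin{proposition}\label{prop:FP}
For all $M,\eps>0$ there is $L>0$ with the following property. For every $R\ge1$ there is $N\ge1$ such that, for all $u,w\in V$ with $\|w\|\le M$,
\[
2\langle F(u+w)-F(u),w_x\rangle-2\|w\|_N^2\le\bigl(\Lambda(u)-a\bigr)\|w\|^2,
\qquad \Lambda(u):=\eps G(u)+L\langle\chi_Ru,u\rangle .
\]
\end{proposition}

\begin{proof}
Since $\langle F(w),w_x\rangle=0$, we have
\[
\langle F(u+w)-F(u),w_x\rangle=\langle J(u,w)w,w_x\rangle,\qquad
J(r,s):=\int_0^1\bigl(F'(r+\lambda s)-F'(\lambda s)\bigr)d\lambda .
\]
The function $J$ is continuous and vanishes on the line $r=0$. By \eqref{A1} it is $o(|r|^{2\gamma}+|s|^{2\gamma})$ at infinity. For $\delta>0$, the set where $J^2\ge\delta(1+|r|^{4\gamma}+|s|^{4\gamma})$ is therefore compact and disjoint from that line, so
\[
J(r,s)^2\le\delta\bigl(1+|r|^{4\gamma}+|s|^{4\gamma}\bigr)+C_\delta|r| .
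\]
By Young's inequality and Lemma~\ref{lem:interp},
\begin{align*}
2\langle J(u,w)w,w_x\rangle&\le\tfrac14\|w\|_V^2+C\int J(u,w)^2w^2\,dx\\
&\le\bigl(\tfrac14+C\delta M^{4\gamma}\bigr)\|w\|_V^2+C\delta\,G(u)\|w\|^2+C_\delta\|uw\|\,\|w\| .
\end{align*}
Fix $\delta$ so that $C\delta M^{4\gamma}\le1/4$ and $C\delta\le\eps/2$.

It remains to bound the last term. Given $R\ge1$ and $\delta'>0$, take $N$ from Lemma~\ref{lem:poincare} for the pair $(R,\delta')$. Writing $1=\chi_R+(1-\chi_R)$, we get
\[
\|uw\|^2\le\|w\|_\infty^2\langle\chi_Ru,u\rangle+\|u\|^2\sup_{|x|\le2R}w^2\le C\bigl(\langle\chi_Ru,u\rangle+\delta'G(u)\bigr)\|w\|_N^2 .
\]
Young's inequality now gives
\[
C_\delta\|uw\|\,\|w\|\le\tfrac12\|w\|_N^2+L\bigl(\langle\chi_Ru,u\rangle+\delta'G(u)\bigr)\|w\|^2,
\]
where $L$ does not depend on $R$, $\delta'$ or $N$. Choose $\delta'=\eps/(2L)$. Altogether
\[
2\langle F(u+w)-F(u),w_x\rangle\le\|w\|_N^2+\Lambda(u)\|w\|^2,
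\]
and the claim follows because $\|w\|_N^2\ge a\|w\|^2$.
\end{proof}

\section{Energy estimate}\label{sec:energy}

In this section $u=u^y$, and we abbreviate $U(u(t))$ to $U$. An inequality between stochastic differentials means that the martingale parts agree and the drifts are ordered.

\subsection{\texorpdfstring{$L^2$}{L2}-energy estimate}

\begin{lemma}\label{lem:energy}
For every $q\ge1$,
\begin{equation}\label{eq:energy}
dU^q\le\bigl(C_q-U^{q-1}(a+\|u\|_V^2)\bigr)dt+2qU^{q-1}\langle u,dW\rangle .
\end{equation}
Consequently {\rm(C1)} holds with $B_q=C_q/a$.
\end{lemma}

\begin{proof}
It\^o's formula gives $dU=(-2\|u\|_V^2+2\langle h,u\rangle+\mathcal B_0)\,dt+2\langle u,dW\rangle$. Hence the drift of $U^q$ is at most $qU^{q-1}(-2\|u\|_V^2+2\|h\|\|u\|+(2q-1)\mathcal B_0)$. After adding $U^{q-1}(a+\|u\|_V^2)$, this is at most $U^{q-1}(-a\|u\|^2+C_q(1+\|u\|))$, which is bounded above. This proves \eqref{eq:energy}. Since $a+\|u\|_V^2\ge aU$, the process $e^{at}(U^q-C_q/a)$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives (C1).
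\end{proof}

From now on $M=8\sqrt{B_1}$. This number does not depend on $N$.

\subsection{Tail estimate}

\begin{lemma}\label{lem:tail}
For $R\ge1$ and $\delta_R=C(R^{-1}+\Theta(R)^{1/2})$,
\[
d\langle\chi_Ru,u\rangle\le\bigl(-2a\langle\chi_Ru,u\rangle+\delta_RG(u)\bigr)dt+2\langle\chi_Ru,dW\rangle .
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_R$. Multiplication by $\chi$ is bounded on $H$, on $V$ and on $V^*$. So we may apply It\^o's formula to $\|u\pm\chi u\|^2$ and subtract. The martingale part is as stated, and the drift equals
\[
-2a\langle\chi u,u\rangle-2\nu\langle D^\gamma u,D^\gamma(\chi u)\rangle-2\langle(F(u))_x,\chi u\rangle+2\langle h,\chi u\rangle+\sum_jb_j^2\langle\chi e_j,e_j\rangle .
\]
Since $\langle D^\gamma u,\chi D^\gamma u\rangle\ge0$, Lemma~\ref{lem:comm} bounds the second term from above by $CR^{-1}\|u\|_V^2$. With $\Phi(r)=\int_0^rsF'(s)\,ds$, the third term equals
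\[
2\int\chi'\,\Phi(u)\,dx\le CR^{-1}\|u\|^2\bigl(1+\|u\|_\infty^{2\gamma}\bigr).
\]
By \eqref{A2}, the last two terms add up to at most $2\Theta(R)^{1/2}\|u\|+\Theta(R)$. By \eqref{eq:G}, the sum of these bounds is at most $\delta_RG(u)$.
\end{proof}

\subsection{Stopping time estimate}

Given $\eps>0$, let $L=L(M,\eps)$ be the constant of Proposition~\ref{prop:FP}. As $L$ does not depend on $R$, we can choose $R=R(\eps)\ge1$ so large that
\begin{equation}\label{eq:R}
L\delta_R\le2a\eps,\qquad L\,\Theta(R)^{1/2}\le\eps .
\end{equation}
The functional $\Lambda$ is now determined by $\eps$. For $K\ge2$ define
\[
\tau^y_K=\inf\Bigl\{t\ge0:\int_0^t\Lambda(u^y(s))\,ds\ge K+\frac{at}2\Bigr\},\qquad \Omega^y_K=\{\tau^y_K=\infty\}.
\]

\begin{lemma}\label{lem:stop}
There is $\eps>0$, depending only on $a,\nu,\kappa,F,\Theta$, for which these events satisfy {\rm(C2)}.
\end{lemma}

\begin{proof}
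Consider the non-negative functional
\[
\Psi(u)=2\eps\,U(u)^{2\gamma}+\frac L{2a}\langle\chi_Ru,u\rangle .
\]
By \eqref{eq:energy} with $q=2\gamma$, Lemma~\ref{lem:tail} and \eqref{eq:R},
\[
d\Psi(u)\le\bigl(C\eps-\Lambda(u)\bigr)dt+dX,\qquad dX=8\gamma\eps\,U^{2\gamma-1}\langle u,dW\rangle+\frac La\langle\chi_Ru,dW\rangle,\quad X(0)=0 .
\]
By \eqref{A2} we have $\sum_jb_j^2\langle\chi_Ru,e_j\rangle^2\le\Theta(R)\|u\|^2$. So \eqref{eq:R} gives $d\langle X\rangle\le C\eps^2U^{4\gamma}dt$. Jensen's inequality and (C1) then yield
\[
\EE\langle X\rangle_n^q\le C_q\,\eps^{2q}n^qU(y)^{4\gamma q},\qquad n\ge1,\ q\ge2 .
\]
The constants $C$ and $C_q$ here do not depend on $\eps$, $L$ or $R$.

Take $\eps\le1/2$ so small that $C\eps\le a/4$. Then $\int_0^t\Lambda(u)\,ds\le\Psi(y)+at/4+X(t)$. Suppose first that $K\ge2\Psi(y)$. If $n-1\le\tau^y_K<n$, then $X(\tau^y_K)\ge K/2+a(n-1)/4\ge(K+n)/C$. By the Chebyshev and Burkholder--Davis--Gundy inequalities,
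\begin{equation}\label{eq:tau}
\PP(\tau^y_K<\infty)\le C_q\sum_{n\ge1}\frac{\EE\langle X\rangle_n^q}{(K+n)^{2q}}\le C_q\,\eps^{2q}U(y)^{4\gamma q}K^{1-q},\qquad q\ge2 .
\end{equation}
Since $\Psi(0)=2\eps\le1$, this applies to $y=0$ and $K=2$. With $q=2$ it gives $\PP(\tau^0_2<\infty)\le C\eps^4$, and we fix $\eps$ so that this is at most $1/4$.

With $\eps$ and $L$ fixed, \eqref{eq:tau} is the second part of (C2) for $K\ge2\Psi(y)$. For $K<2\Psi(y)$ that part is trivial, because $\Psi(y)\le CU(y)^{2\gamma}$.
\end{proof}

\subsection{Estimate for the auxiliary process}

We have now chosen $M$, $\eps$, $L$ and $R$. Let $N$ be the corresponding integer in Proposition~\ref{prop:FP}. It depends only on $a,\nu,\kappa,F,\Theta$ and the basis.

\begin{lemma}\label{lem:squeeze}
If $b_j\ne0$ for $1\le j\le N$, then {\rm(C3)} holds with $C_*=2N^2a^{-1}\max_{j\le N}b_j^{-2}$.
\end{lemma}

\begin{proof}
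Let $\rho=e^{K/2}\|y-z\|<M$. Let $v$ solve \eqref{eq:aux} with $\tau=\tau^y_K$, and put $w=v-u$. Suppose that $t\le\tau$ and that $\|w\|\le M$ on $[0,t]$. By \eqref{eq:w}, Proposition~\ref{prop:FP} and Gronwall's inequality,
\begin{equation}\label{eq:decay}
\|w(t)\|^2\le\|y-z\|^2\exp\Bigl(-at+\int_0^t\Lambda(u)\,ds\Bigr)\le\rho^2e^{-at/2}.
\end{equation}
As $\rho<M$ and $w$ is continuous in $H$, the norm of $w$ cannot reach $M$ on $[0,\tau]$. So \eqref{eq:decay} holds for all $t\le\tau$, and for all $t\ge0$ on $\Omega^y_K$.

The feedback in \eqref{eq:aux} equals $\sum_{j\le N}b_j\xi_je_j$, where $\xi_j=-N\ONE_{\{t<\tau\}}b_j^{-1}\langle w,e_j\rangle$. By \eqref{eq:decay},
\[
I:=\int_0^\infty\sum_{j\le N}\xi_j^2\,dt\le C_*\rho^2\qquad\text{almost surely.}
\]
Put $Y=\sum_{j\le N}\int_0^\infty\xi_j\,d\beta_j$. By Novikov's criterion, $\EE\exp(sY-s^2I/2)=1$ for every real $s$. Hence $Z=\exp(-Y-I/2)$ is a probability density. Writing $Z^2=e^{-2Y-2I}e^{I}$ and $Z^{-1}=e^{Y-I/2}e^{I}$, we see that both have expectation at most $e^{C_*\rho^2}$.

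By Girsanov's theorem, the processes $\beta_j+\int_0^\cdot\xi_j\,ds$ for $j\le N$ and $\beta_j$ for $j>N$ are independent Brownian motions under $Z\,d\PP$. The process $v$ solves \eqref{eq:main} driven by them. By uniqueness in law, $v(t)$ has law $P_t(z,\cdot)$ under $Z\,d\PP$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Lemmas~\ref{lem:energy}, \ref{lem:stop} and~\ref{lem:squeeze} verify (C1)--(C3). So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:criterion}, which we now prove. Constants may from here on depend on those in (C1)--(C3). Until the last paragraph of the proof, $f$ is any function on $H$ with $|f|\le1$ and $\Lip(f)\le1$, and all bounds are uniform in $f$.

\subsection{Uniform continuity of the semigroup}

\begin{lemma}\label{lem:modulus}
If $q\ge1$, $K\ge2$ and $\|y-z\|\le Me^{-K}$, then
\[
\sup_{t\ge0}|P_tf(y)-P_tf(z)|\le C_q\,U(y)^{m_q}K^{-q}.
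\]
In particular, $P_tf$ is continuous.
\end{lemma}

\begin{proof}
Condition (C3) applies with $\rho\le Me^{-K/2}$, and
\[
P_tf(z)-P_tf(y)=\EE\bigl[(Z-1)f(v(t))\bigr]+\EE\bigl[f(v(t))-f(u^y(t))\bigr].
\]
In absolute value, the first term is at most $(\EE Z^2-1)^{1/2}\le C\rho$, and the second is at most $\rho+2(1-\PP(\Omega^y_K))$. Now use (C2).
\end{proof}

\subsection{Contraction up to a polynomial error}

Put $B=B_1$, $c=\frac14e^{-C_*M^2}$ and $\alpha=c/(16B)$. As in~\cite{HM11}, we measure the oscillation of a bounded function $g$ by
\[
[g]=\sup_{y,z\in H}\frac{|g(y)-g(z)|}{1+\alpha U(y)+\alpha U(z)} .
\]

\begin{lemma}\label{lem:harris}
For all $q\ge1$, $t\ge0$ and $T\ge8/a$,
\[
[P_{t+T}f]\le(1-c/8)\,[P_tf]+C_qT^{-q}.
\]
\end{lemma}

\begin{proof}
Let $g=P_tf$, fix $y,z\in H$, and put $S=U(y)+U(z)$. Suppose that $\pi\le P_T(y,\cdot)$ and $\pi'\le P_T(z,\cdot)$ are non-negative measures of the same mass $m>0$. We integrate $g(y')-g(z')$ against $m^{-1}\pi(dy')\pi'(dz')$ and use (C1) with $e^{-aT}\le1/4$. This gives
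\begin{equation}\label{eq:rest}
\Bigl|\int g\,d\pi-\int g\,d\pi'\Bigr|\le[g]\bigl(m+\alpha(S/4+2B)\bigr).
\end{equation}

\emph{Case $S>8B$.} Take $\pi=P_T(y,\cdot)$ and $\pi'=P_T(z,\cdot)$. Since $\alpha S>c/2$,
\[
\frac{|P_Tg(y)-P_Tg(z)|}{1+\alpha S}\le\frac{1+\alpha S/2}{1+\alpha S}\,[g]\le\frac{1+c/4}{1+c/2}\,[g]\le(1-c/8)[g].
\]

\emph{Case $S\le8B$.} Both $e\|y\|$ and $e\|z\|$ are at most $e\sqrt{8B}<M$. So we may apply (C3) with $K=2$ to the pairs $(0,y)$ and $(0,z)$, obtaining $(v,Z)$ and $(v',Z')$. We have $\PP(Z<c)\le c\,\EE Z^{-1}\le1/4$, and likewise for $Z'$. By (C2), the event
\[
\Gamma=\Omega^0_2\cap\{Z\ge c\}\cap\{Z'\ge c\}
\]
has probability at least $1/4$. Let $\pi$ be the image of the measure $(Z-c\ONE_\Gamma)\,d\PP$ under $v(T)$, and let $\pi'$ be the image of $(Z'-c\ONE_\Gamma)\,d\PP$ under $v'(T)$. These measures are admissible in \eqref{eq:rest}, with $0<m=1-c\,\PP(\Gamma)\le1-c/4$, and
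\[
P_Tg(y)-P_Tg(z)=c\,\EE\bigl[\ONE_\Gamma\bigl(g(v(T))-g(v'(T))\bigr)\bigr]+\int g\,d\pi-\int g\,d\pi' .
\]
On $\Gamma$, both $v(T)$ and $v'(T)$ lie within $Me^{-aT/4}$ of $u^0(T)$. By Lemma~\ref{lem:modulus} with $K=aT/4$ and by (C1), the first term on the right is bounded by $C_qT^{-q}\,\EE\, U(u^0(T))^{m_q}\le C_qT^{-q}$. By \eqref{eq:rest} and $2\alpha B=c/8$, the remaining difference is bounded by
\[
[g]\bigl(1-c/8+\alpha S/4\bigr)\le(1-c/8)\,[g]\,(1+\alpha S).\qedhere
\]
\end{proof}

\subsection{Polynomial mixing}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $t\ge\max(1,64/a^2)$, let $n=\lfloor\sqrt t\rfloor$ and $T=t/n\ge\sqrt t$. Applying Lemma~\ref{lem:harris} $n$ times with $q=2p$, we get
\[
[P_tf]\le2(1-c/8)^n+C_pT^{-2p}\le C_p(1+t)^{-p}.
\]
For smaller $t$ the last bound is trivial. Thus $|P_tf(y)-P_tf(z)|\le C_p(1+t)^{-p}(U(y)+U(z))$. Integrating in $z$ against $P_s(0,\cdot)$ and using (C1), we obtain
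\begin{equation}\label{eq:cauchy}
|P_tf(y)-P_{t+s}f(0)|\le C_p(1+t)^{-p}U(y),\qquad s,t\ge0 .
\end{equation}

Taking $y=0$ shows that $P_t(0,\cdot)$ is Cauchy in the dual-Lipschitz metric. This metric is complete and metrizes weak convergence~\cite[Chapter~11]{Dud02}. So $P_t(0,\cdot)$ converges weakly to a probability measure $\mu$, and $\int U\,d\mu\le B$ by (C1). Since $P_tf$ is bounded and continuous,
\[
\int P_tf\,d\mu=\lim_{s\to\infty}P_{s+t}f(0)=\int f\,d\mu,
\]
so $\mu$ is invariant. Letting $s\to\infty$ in \eqref{eq:cauchy} gives
\begin{equation}\label{eq:bounded}
\Bigl|P_tf(y)-\int f\,d\mu\Bigr|\le C_p(1+t)^{-p}U(y).
\end{equation}
If $\mu'$ is any invariant probability measure, then $\int f\,d\mu'=\int P_tf\,d\mu'\to\int f\,d\mu$ by dominated convergence. Hence $\mu'=\mu$.

Finally, let $f$ be any Lipschitz function, normalized so that $f(0)=0$ and $\Lip(f)\le1$. Let $f_\ell$ be its truncation at the levels $\pm\ell$, where $\ell=(1+t)^p$. Then $|f-f_\ell|\le U/\ell$. Apply \eqref{eq:bounded} to $f_\ell/\ell$, with $2p$ in place of $p$. This gives
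\[
\Bigl|P_tf(y)-\int f\,d\mu\Bigr|\le C_{2p}\,\ell\,(1+t)^{-2p}U(y)+\frac{P_tU(y)+B}{\ell}\le C_p(1+t)^{-p}U(y),
\]
which is \eqref{eq:mixing}.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:interp}
For $u\in V$ we have $\|u_x\|+\|u\|_\infty\le C\|u\|_V$ and $\|u\|_\infty^{4\gamma}\le C\|u\|^{4\gamma-2}\|u\|_V^2$. Moreover,
\begin{equation}\label{eq:G}
U(u)^2+\|u\|_V^2+\|u\|_\infty^{4\gamma}\le CG(u).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $\|u\|_\infty^2\le\|u\|\|u_x\|$ and $\|u_x\|^\gamma\le\|u\|^{\gamma-1}\|D^\gamma u\|$. For \eqref{eq:G}, use in addition that $G\ge aU^{2\gamma}$ and $\gamma\ge1$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $R\ge1$ and $u\in V$ we have $\|D^\gamma(\chi_Ru)-\chi_RD^\gamma u\|\le CR^{-1}\|u\|_V$.
\end{lemma}

\begin{proof}
Constants commute with $D^\gamma$, so we may replace $\chi_R$ by $\zeta(\cdot/R)$. Up to a constant factor, the Fourier transform of the commutator is then
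\[
\int\hat\zeta(s)\bigl(|\xi|^\gamma-|\xi-s/R|^\gamma\bigr)\hat u(\xi-s/R)\,ds .
\]
By the mean value theorem,
\[
\bigl||\xi|^\gamma-|\xi-s/R|^\gamma\bigr|\le\gamma R^{-1}(1+|s|)^\gamma\bigl(1+|\xi-s/R|\bigr)^{\gamma-1}.
\]
Since $(1+|s|)^\gamma\hat\zeta(s)$ is integrable, Minkowski's inequality and Plancherel's theorem give the claim.
\end{proof}

\end{document}
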